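\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spl}{\mathfrak{sl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Maxspec}{\mathrm{Maxspec}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rationality and unique factorisation]{A short proof of rationality and unique factorisation for the centre of quantum $\spl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be the centre of the simply connected form of quantum $\spl_n$ at a root of unity of odd order $l>1$. A short proof is given of Tange's results that the fraction field of $Z$ is rational and that $Z$ has unique factorisation. The second result, which he obtained for prime powers $l$, is proved for every odd $l>1$.
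\end{abstract}

\maketitle

\section*{Introduction}

De Concini, Kac and Procesi \cite{DCKP} described the centre $Z$ of the simply connected quantised enveloping algebra $U_{\eps,P}(\g)$, for $\eps$ a root of unity of odd order $l$, as the coordinate ring of a fibre product. We take $\g=\spl_n$ and discuss two questions which their description leaves open:
\begin{enumerate}[1.]
\item Is the field of fractions of $Z$ rational, that is, purely transcendental over $\C$?
\item Is $Z$ a unique factorisation domain (UFD)?
\end{enumerate}
For enveloping algebras in positive characteristic these questions go back to Alev and to Braun and Hajarnavis \cite{BHa} respectively. Under mild hypotheses they were settled by Premet and Tange \cite{PrT} in type $A$, and by Tange \cite{T2} for reductive Lie algebras. For quantum $\spl_n$, Tange \cite{T1} gave a positive answer to the first question for all odd $l$, and to the second when $l$ is a power of an odd prime. Theorems~\ref{thm.rat} and~\ref{thm.ufd} below answer both for all odd $l>1$. We know of no earlier proof of unique factorisation in this generality.

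We keep the starting point of \cite{PrT} and \cite{T1}. After inverting a certain determinant $d$ one can eliminate a column of variables. This gives rationality, and by Nagata's lemma it reduces unique factorisation to the statement that $d$ is prime in $Z$. That statement takes up most of \cite{T1}. It is proved there by building integral forms with Gr\"obner bases, evaluating a Jacobian minor of order $2n$, and running two inductions, one modulo the prime dividing $l$ and one modulo $2$.

Our contribution is a direct proof over $\C$ that $d$ is prime. By triangularising a matrix we see that a group of sign changes permutes the components of the divisor $d=0$ transitively. Since $l$ is odd, this group stabilises an explicit irreducible subset of the divisor, which must therefore lie in every component. But the divisor is smooth at some point of that subset, so it has only one component.

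\section{Preliminaries}

We fix notation and state the one result about quantum groups that will be used.

\subsection{Notation}\label{ss.notation}
Let $n\ge2$, $r=n-1$ and $G=\SL_n(\C)$. Let $l>1$ be odd and let $\eps\in\C$ have multiplicative order $l$. We write $T$, $U_+$ and $U_-$ for the groups of diagonal, upper unitriangular and lower unitriangular matrices in $G$. Multiplication maps $U_-\times T\times U_+$ isomorphically onto an open subset $\cO$ of $G$. Put
$$\Omega=U_-\times T\times U_+,\qquad \pi:\Omega\to\cO,\quad \pi(y,t,x)=yt^2x,$$
and write $\tilde\varphi=\varphi\circ\pi$ for a function $\varphi$ on $G$. The group $\Gamma=\{\gamma\in T\mid\gamma^2=1\}$ acts on $\Omega$ by $\gamma\cdot(y,t,x)=(y,\gamma t,x)$. The morphism $\pi$ is finite and surjective, and its fibres are the $\Gamma$-orbits, because the same is true of squaring on $T$. In terms of matrix entries,
\begin{equation}\label{eq.coords}
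\C[\Omega]=\C\big[\,y_{ij}\ (i>j),\ t_1^{\pm1},\dots,t_r^{\pm1},\ x_{ij}\ (i<j)\,\big].
\end{equation}

Define $s=(s_1,\dots,s_r):G\to\C^r$ by
$$\det(\lambda-g)=\lambda^n+\sum_{i=1}^r(-1)^is_i(g)\lambda^{n-i}+(-1)^n.$$
Then $s(T)=\C^r$. By the theorem on symmetric functions there is a unique polynomial map $f=(f_1,\dots,f_r):\C^r\to\C^r$ with
\begin{equation}\label{eq.f}
f(s(\tau))=s(\tau^l)\qquad\text{for all }\tau\in T.
\end{equation}
We denote the coordinates on $\C^r$ by $u_1,\dots,u_r$. By \eqref{eq.f} the map $f$ is surjective. As the characteristic is $0$, it follows that $J=\det(\partial f_i/\partial u_j)$ is a nonzero polynomial.

\subsection{A presentation of the centre}
Let $Z$ be the centre of $U_{\eps,P}(\spl_n)$. It is an integral domain, since $U_{\eps,P}(\spl_n)$ is a domain \cite[1.6--1.8]{DCK}.

\begin{thm}[{\cite[\S4, Proposition 6.3, Theorem 6.4]{DCKP}}]\label{thm.DCKP}
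There is an isomorphism of $\C$-algebras
$$Z\cong\C[\Omega][u_1,\dots,u_r]\big/\big(f_1(u)-\tilde s_1,\dots,f_r(u)-\tilde s_r\big).$$
\end{thm}

This is the isomorphism $Z\cong Z_0\otimes_{Z_0\cap Z_1}Z_1$ of \cite{DCKP} written in coordinates. Here $Z_0=\C[\Omega]$, the Harish-Chandra centre is $Z_1=\C[u_1,\dots,u_r]$, and $Z_0\cap Z_1$ is generated by the elements $\tilde s_i=f_i(u)$. The theorem is also stated, as a fibre product, in the introduction of \cite{Ta}. We use it to identify $Z$ with the displayed quotient.

\section{Rationality}

Let $e$ be the row vector $(0,\dots,0,1)$ of length $n$. For a complex $n\times n$ matrix $g$, let $N(g)$ be the matrix whose rows, from top to bottom, are $eg^{n-1},\dots,eg,e$, and put
$$d(g)=\det N(g).$$
Up to sign this is the function $d$ of \cite{T1}. The elimination in this section is that of \cite[4.2]{PrT} and \cite[Section~2]{T1}. In the coordinates \eqref{eq.coords} it takes a single step.

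\begin{lem}\label{lem.d}
\begin{enumerate}[(i)]
\item The value $d(g)$ does not depend on the last column of $g$. If the other columns are fixed, then $\det(\lambda-g)$ is an affine function of the last column, and this function is injective when $d(g)\ne0$.
\item For $a\in\C$ let $y_a\in U_-$ have subdiagonal $(a,1,\dots,1)$, with $a$ in position $(2,1)$, and zeros below the subdiagonal. Then for $t\in T$,
$$\tilde d(y_a,t,1)=a\,t_1^2t_2^4\cdots t_r^{2r}.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i). Let $c(\lambda)=\sum_{k=0}^{n-1}c_k\lambda^{n-1-k}$ be the last row of the adjugate of $\lambda-g$. Its entries are the cofactors of the last column, so the row vectors $c_k$ do not involve the last column of $g$. We have
\begin{equation}\label{eq.adj}
c(\lambda)(\lambda-g)=\det(\lambda-g)\,e.
\end{equation}
Comparing coefficients gives $c_0=e$ and $c_k\in c_{k-1}g+\C e$. Hence $c_k-eg^k$ is a linear combination of the $eg^j$ with $j<k$, and $d(g)$ is the determinant of the matrix with rows $c_{n-1},\dots,c_0$. This proves the first assertion.

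If $v$ is the last column of $g$, the last entry of \eqref{eq.adj} reads $\det(\lambda-g)=c(\lambda)(\lambda e^{\top}-v)$. This is affine in $v$, with linear part $v\mapsto-\sum_k(c_kv)\lambda^{n-1-k}$. When $d(g)\ne0$ the $c_k$ are linearly independent, so the linear part is injective.

(ii). The matrix $g=y_at^2$ is zero below its subdiagonal. So $N(g)$ is upper triangular, with $i$-th diagonal entry $\prod_{j=i}^{r}g_{j+1,j}$. Thus $d(g)=\prod_{j=1}^r g_{j+1,j}^{\,j}$, which is the stated value.
\end{proof}

\begin{thm}\label{thm.rat}
The element $\tilde d$ is nonzero in $Z$, and $Z[\tilde d^{-1}]$ is a localisation of a polynomial algebra over $\C$ in $n^2-1$ variables. In particular, the field of fractions of $Z$ is rational.
\end{thm}

\begin{proof}
Put $w=(x_{1n},\dots,x_{rn})^{\top}$ and write $\C[\Omega]=R[x_{1n},\dots,x_{rn}]$, where $R$ is generated by the remaining generators in \eqref{eq.coords}. The first $n-1$ columns of $yt^2x$ do not involve $w$. The last column is $yt^2\binom{w}{1}$, an injective affine function of $w$. So Lemma~\ref{lem.d} shows that $\tilde d$ is a nonzero element of $R$ and that, as column vectors,
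$$\tilde s=Mw+b$$
for an $r\times r$ matrix $M$ over $R$ and some $b\in R^r$.

For $g\in G$ the vector $s(g)$ determines the characteristic polynomial. So by Lemma~\ref{lem.d}(i) the map $w\mapsto Mw+b$ is injective at every point of $\Maxspec(R)$ where $\tilde d\ne0$. By the Nullstellensatz, $\det M$ is a unit of $R[\tilde d^{-1}]$. Once $\tilde d$ is inverted, the relations of Theorem~\ref{thm.DCKP} are therefore equivalent to $w=M^{-1}(f(u)-b)$. Hence
$$Z[\tilde d^{-1}]\cong R[\tilde d^{-1}][u_1,\dots,u_r],$$
and all the assertions follow.
\end{proof}

\section{Unique Factorisation}

We use three standard facts of commutative algebra. In (b) and (c), $X$ is a smooth irreducible affine variety and $I$ is a proper ideal of $\C[X]$ generated by $m$ elements.
\begin{enumerate}[(a)]
\item \emph{Nagata's lemma} \cite[Lemma 19.20]{Eis}. A Noetherian domain $A$ is a UFD if it has a nonzero prime element $p$ for which $A[p^{-1}]$ is a UFD.
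\item \emph{The Jacobian criterion} \cite[Theorems 14.2 and 14.3]{Mat}. If the $m$ generators have linearly independent differentials at a zero of $I$, then the local ring of $\C[X]/I$ at that point is regular of dimension $\dim X-m$. In particular it is a domain.
\item \emph{Unmixedness} \cite[Corollary 18.14]{Eis}. If $I$ has height $m$, then every associated prime of the ring $\C[X]/I$ is minimal.
\end{enumerate}
By (a) and Theorem~\ref{thm.rat}, the task is to show that $\tilde d$ is prime in $Z$. We first study the equations of $Z/(\tilde d)$ with $G$ in place of $\Omega$, and then pass through the cover $\pi$.

\subsection{The zeros of $d$}
Part (i) of the next lemma is the eigenvector test of linear control theory \cite{Hau}. Part (ii) uses the familiar Grothendieck--Springer parametrisation of matrices by triangular ones. The device of taking the Harish-Chandra parameter, here $\tau$, as the free variable appears in the modular setting in \cite[Section~2]{T2}.

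\begin{lem}\label{lem.irr}
\begin{enumerate}[(i)]
\item We have $d(g)=0$ if and only if $g$ has an eigenvector whose last coordinate is $0$.
\item The set $D=\{(g,u)\in G\times\C^r\mid d(g)=0,\ s(g)=f(u)\}$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
(i). An eigenvector $v$ with $ev=0$ lies in the kernel of $N(g)$. Conversely, this kernel is contained in the hyperplane $ev=0$, and it is $g$-stable by the Cayley--Hamilton theorem. If it is nonzero, it contains an eigenvector.

(ii). The set $H=\{h\in\GL_n(\C)\mid h_{n1}=0\}$ is a nonempty open subset of a vector space, so it is irreducible. It suffices to show that $D$ is the image of the morphism
$$H\times T\times U_+\to G\times\C^r,\qquad (h,\tau,x)\mapsto\big(h\tau^lxh^{-1},\,s(\tau)\big).$$
The first column of $h$ is an eigenvector of $h\tau^lxh^{-1}$, so the image lies in $D$ by (i) and \eqref{eq.f}.

Conversely, let $(g,u)\in D$. Extend the eigenvector given by (i) to a basis in which $g$ is upper triangular. This gives $h\in H$ with $h^{-1}gh$ upper triangular. Choose $\tau\in T$ with $s(\tau)=u$. Then $s(\tau^l)=f(u)=s(g)$, so $\tau^l$ and $h^{-1}gh$ have the same diagonal entries up to order. After permuting the entries of $\tau$, which does not change $s(\tau)$, we have $h^{-1}gh\in\tau^lU_+$.
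\end{proof}

\subsection{The theorem}

\begin{thm}\label{thm.ufd}
For every $n\ge2$ and every odd $l>1$, the ring $Z$ is a unique factorisation domain.
\end{thm}

\begin{proof}
Put $X=\Omega\times\C^r$, with $\Gamma$ acting on the first factor. Let $I\subseteq\C[X]$ be the ideal generated by the $n$ functions
\begin{equation}\label{eq.gens}
\tilde d,\quad f_1(u)-\tilde s_1,\quad\dots,\quad f_r(u)-\tilde s_r,
\end{equation}
and let $V\subseteq X$ be its zero set. Then $Z/(\tilde d)=\C[X]/I$, and we have to show that this ring is a domain. There are four steps.

\smallskip
\noindent 1. \emph{$\Gamma$ permutes the irreducible components of $V$ transitively.}

The set $D_0=D\cap(\cO\times\C^r)$ is open in $D$ and contains $(1,s(1))$, so it is irreducible by Lemma~\ref{lem.irr}. Its preimage under $\pi\times\id$ is $V$. Thus $V\to D_0$ is a finite surjective morphism whose fibres are the $\Gamma$-orbits. The components of $V$ have closed images which cover $D_0$, so one component $V_1$ maps onto $D_0$. Hence $V=\bigcup_{\gamma\in\Gamma}\gamma\cdot V_1$.

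\smallskip
\noindent 2. \emph{Every component of $V$ contains all the points}
$$q(\theta)=\big((y_0,\theta^l,1),\,s(\theta^2)\big),\qquad\theta\in T.$$

Here $y_0$ is the matrix of Lemma~\ref{lem.d}(ii) with $a=0$, so $\tilde d$ vanishes at $q(\theta)$. Since $y_0\theta^{2l}$ is triangular, $s(y_0\theta^{2l})=s(\theta^{2l})=f(s(\theta^2))$. Thus $q(\theta)\in V$. For $\gamma\in\Gamma$ we have $\gamma^2=1$ and, as $l$ is odd, $\gamma^l=\gamma$. Therefore
$$q(\gamma\theta)=\gamma\cdot q(\theta),$$
and $q(T)$ is $\Gamma$-stable. Being irreducible, $q(T)$ lies in some component of $V$. By Step~1 it lies in all of them.

\smallskip
\noindent 3. \emph{For some $\theta$, the local ring $L$ of $\C[X]/I$ at $q(\theta)$ is a domain of dimension $\dim X-n$.}

The functions $\tilde d$ and $\tilde s_i$ do not involve $u$. So the Jacobian matrix of \eqref{eq.gens} with respect to the $n$ variables $y_{21},u_1,\dots,u_r$ is block triangular, with determinant
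$$\frac{\partial\tilde d}{\partial y_{21}}\cdot J(u).$$
The first factor is nonzero at every $q(\theta)$, by Lemma~\ref{lem.d}(ii). The second is nonzero at some $q(\theta)$, because $J\ne0$ and $\theta\mapsto s(\theta^2)$ maps $T$ onto $\C^r$. Now apply (b).

\smallskip
\noindent 4. \emph{$\C[X]/I$ is a domain.}

Take $\theta$ as in Step~3. Since $L$ is a domain, exactly one component of $V$ passes through $q(\theta)$, and it has codimension $n$ in $X$. By Step~2 there is no other component. So $I$ has height $n$, and $\C[X]/I$ has a unique minimal prime. By (c) this is its only associated prime, so every zero divisor of $\C[X]/I$ vanishes on $V$, and in particular at $q(\theta)$. The localisation map $\C[X]/I\to L$ is therefore injective, and $\C[X]/I$ is a domain.

\smallskip
Thus $\tilde d$ is prime in $Z$. By Theorem~\ref{thm.rat} it is nonzero and $Z[\tilde d^{-1}]$ is a UFD, so $Z$ is a UFD by (a).
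\end{proof}

\begin{rem}
Once Theorem~\ref{thm.DCKP} is granted, the parity of $l$ is used only in Step~2, and it is needed there. If one forms the same presentation with $n=l=2$, then $f(u)=u^2-2$, and the quotient by $\tilde d$ is
$$\C[x,t^{\pm1},u]\big/\big((u-t-t^{-1})(u+t+t^{-1})\big),$$
which is not a domain.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BHa} A.~Braun and C.~R.~Hajarnavis, \emph{Smooth polynomial identity algebras with almost factorial centers}, J. Algebra \textbf{299} (2006), 124--150.

\bibitem{DCK} C.~De Concini and V.~G.~Kac, \emph{Representations of quantum groups at roots of $1$}, in: Operator algebras, unitary representations, enveloping algebras, and invariant theory (Paris, 1989), Progr. Math. \textbf{92}, Birkh\"auser, 1990, 471--506.

\bibitem{DCKP} C.~De Concini, V.~G.~Kac and C.~Procesi, \emph{Quantum coadjoint action}, J. Amer. Math. Soc. \textbf{5} (1992), 151--189.

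\bibitem{Eis} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics \textbf{150}, Springer, 1995.

\bibitem{Hau} M.~L.~J.~Hautus, \emph{Controllability and observability conditions of linear autonomous systems}, Indag. Math. \textbf{31} (1969), 443--448.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{PrT} A.~Premet and R.~Tange, \emph{Zassenhaus varieties of general linear Lie algebras}, J. Algebra \textbf{294} (2005), 177--195; arXiv:math/0404488.

\bibitem{T1} R.~Tange, \emph{The centre of quantum $\spl_n$ at a root of unity}, J. Algebra \textbf{301} (2006), 425--445; arXiv:math/0511628.

\bibitem{T2} R.~Tange, \emph{The Zassenhaus variety of a reductive Lie algebra in positive characteristic}, Adv. Math. \textbf{224} (2010), 340--354; arXiv:0811.4568.

\bibitem{Ta} T.~Tanisaki, \emph{The center of a quantized enveloping algebra at an even root of unity}, Osaka J. Math. \textbf{53} (2016), 47--81; arXiv:1303.6406.

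\end{thebibliography}

\end{document}
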